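\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Shared preimages, Julia sets, and semiconjugacies in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ and $g$ be regular polynomial maps of $\C^k$ with $\deg f>\deg g$, and let $K$ be a Zariski dense compact set such that $f^{-1}(K)=g^{-1}(K)$. We prove that, unless the Green current of $K$ is invariant under a local holomorphic flow, $\pi\circ f=h\circ\pi\circ g$ for a finite morphism $\pi$ and an endomorphism $h$, and the polynomial hull of $K$ is the preimage of the filled-in Julia set of $h$. This extends a theorem of Dinh from one variable to any number of variables. It follows from a rigidity theorem for algebraic correspondences, whose proof uses Gromov's theorem on polynomial growth. We also obtain versions in every dimension of Pakovich's description of semiconjugacies by Julia sets, and of his theorem on polynomials sharing preimages of two compact sets.
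\end{abstract}

\section{Introduction}

A non-constant polynomial map of $\C^k$ is called {\it regular} if it extends to an endomorphism of $\P^k$. For a regular map $B$ of degree at least two, let $K(B)$ be its filled-in Julia set, that is, the set of points with bounded orbit. A semiconjugacy
\begin{equation}\label{semi} A\circ X=X\circ B \end{equation}
between regular maps gives $X^{-1}(K(A))=K(B)$. For $k=1$, Pakovich \cite{P2} reversed this implication: $X$ is a semiconjugacy from $B$ exactly when $K(B)$ is a union of fibers of $X$. He went on to show that, apart from powers and Chebyshev polynomials, the solutions of \eqref{semi} with given $B$ have a universal common quotient.

His work rests on two theorems which produce a functional equation from an equality of sets, with no dynamics given in advance. The first concerns the equation
\begin{equation}\label{one} f^{-1}(K)=g^{-1}(K),\qquad \deg f>\deg g. \end{equation}
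Dinh \cite{D1,D2} proved that if $K\subset\C$ is infinite and compact, then $f=h\circ g$ for a polynomial $h$ with $h^{-1}(K)=K$, unless $K$ is a segment or a union of concentric circles. The second, due to Pakovich \cite{P1}, states that the equation
\begin{equation}\label{two} f_1^{-1}(K_1)=f_2^{-1}(K_2) \end{equation}
with infinite compact $K_1,K_2\subset\C$ forces $U_1\circ f_1=U_2\circ f_2$ for some non-constant polynomials $U_1,U_2$. See \cite{P3} for a recent account of these problems.

The proofs use tools which are special to one variable, such as the cyclic monodromy at infinity, uniqueness of polynomials of least deviation, and Ritt's theory. The rigidity results in several variables that we know of, for example \cite{DS1,V,Z}, compare maps whose Julia sets or equilibrium measures are given from the start. In \eqref{one} there is only the multivalued map $f\circ g^{-1}$, and the dynamical system has to be constructed. In this paper we construct it in every dimension.

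The exceptional sets are those with continuous symmetries. Let $T$ be a positive closed $(1,1)$-current of mass one on $\P^k$ with bounded local potentials; we say briefly that $T$ is a {\it bounded current}. We call $T$ {\it special} if some connected open set meeting the support of the measure $T^k$ carries a non-zero holomorphic vector field whose local flow, in real time, preserves $T$. A non-pluripolar compact set $K\subset\C^k$ defines a bounded current $T_K=dd^cV_K^*$, where $V_K^*$ is its Green function, and $\mu_K=T_K^k$ is its equilibrium measure. We call $K$ special if $T_K$ is special. In that case a relatively open piece of ${\rm supp}\,\mu_K\subset K$ is a union of real-analytic arcs. In particular, a set containing no such arc is non-special.

\begin{theorem}\label{main}
Let $f$ and $g$ be regular polynomial maps of $\C^k$, and let $K\subset\C^k$ be a Zariski dense compact set satisfying \eqref{one}. Then $K$ is not pluripolar. If $K$ is non-special, then $\deg g$ divides $\deg f$, and there exist a normal affine variety $Y$ and finite surjective morphisms $\pi:\C^k\to Y$, $h:Y\to Y$ such that
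\begin{equation}\label{sol} \pi\circ f=h\circ\pi\circ g,\qquad K=\pi^{-1}(K'),\qquad h^{-1}(K')=K', \end{equation}
where $K'=\pi(K)$. The polynomial hull of $K$ equals $\pi^{-1}(K(h))$.
\end{theorem}

Conversely, \eqref{sol} implies $f^{-1}(K)=g^{-1}(K)$. Special sets must be excluded, as is shown by the unit polydisk and the maps $(z_1^3,\dots,z_k^3)$, $(z_1^2,\dots,z_k^2)$.

Unlike in one variable, $\pi$ cannot be omitted. Take $Q=z^5+cz$ with $|c|$ large. Its Julia set $J$ is a Cantor set, and $iJ=J$. Put
$$g(x,y)=\big((x+y)^2,(x-y)^2\big),\qquad f(x,y)=g\big(Q(x),iQ(y)\big),\qquad K=g(J\times J).$$
Then $K$ is totally disconnected and $f^{-1}(K)=g^{-1}(K)=J\times J$. However, $f$ does not factor through $g$, since $g$ is symmetric in $x,y$ and $f$ is not.

Theorem \ref{main} comes from a statement which does not require polynomial maps. A {\it correspondence} is an irreducible subvariety $\Gamma\subset\P^k\times\P^k$ whose two projections are finite and surjective. A {\it branch} of $\Gamma$ is a local biholomorphism with graph in $\Gamma$. We say that $\Gamma$ {\it multiplies $T$ by $\lambda$} if $\gamma^*T=\lambda T$ for all its branches $\gamma$, and that it {\it preserves} $T$ if this holds with $\lambda=1$.

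\begin{theorem}\label{corr}
Let $T$ be a non-special bounded current, and let $F$ be a correspondence multiplying $T$ by $\lambda>1$. Then $\lambda$ is an integer, and there exist a finite morphism $\pi$ from $\P^k$ onto a normal projective variety and a polarized endomorphism $h$ of this variety such that
$$\pi(y)=h(\pi(x))\qquad\text{for all }(x,y)\in F.$$
Up to normalization, $T$ is the pull-back of the Green current of $h$. Moreover, $\pi$ and $h$ can be chosen so that a correspondence preserves $T$ if and only if it lies in the set $h^{\circ n}(\pi(x))=h^{\circ n}(\pi(y))$ for some $n\geq0$.
\end{theorem}

The last assertion has content even when $F$ is the graph of a map. It gives the following counterpart of the results of \cite{P2} mentioned above.

\begin{theorem}\label{julia}
Let $B$ be a regular polynomial map of $\C^k$ of degree at least two such that $K(B)$ is non-special. There exist a normal affine variety $Y$ and finite surjective morphisms $\pi:\C^k\to Y$, $h:Y\to Y$ with $h\circ\pi=\pi\circ B$ and with the following property. The set $K(B)$ is a union of fibers of a regular polynomial map $X$ if and only if
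$$\pi\circ B^{\circ n}=U\circ X$$
for some $n\geq0$ and some morphism $U$. If $A$ and $X$ satisfy \eqref{semi}, then such $U$ exists and $h\circ U=U\circ A$.
\end{theorem}

Finally, consider \eqref{two}, which says that one compact set is a union of fibers of two maps. For $k\geq2$ a common composite need not exist. For example, the unit ball is a union of fibers of $(z_1^2,\dots,z_k^2)$ in any unitary coordinates, and the sign changes in two generic coordinate systems generate an infinite group. We show that, under a regularity assumption, such a failure is always visible in the geometry of the set. A {\it tangent set} of $K$ at $x$ is a Kuratowski limit of sets $(K-x)/s_j$ with $s_j\to0^+$.

\begin{theorem}\label{equal}
Let $K\subset\C^k$ be a compact set with H\"older continuous Green function which is a union of fibers of each of the regular polynomial maps $f_1,\dots,f_m$. Then either
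$$U_1\circ f_1=\dots=U_m\circ f_m$$
for some finite morphisms $U_i$ from $\C^k$ to an affine variety, or at $\mu_K$-almost every point $K$ has a tangent set which is a union of parallel real lines.
\end{theorem}

We do not classify the special solutions of \eqref{one}, or the sets in the second alternative of Theorem \ref{equal}. For $k=1$ the results of \cite{D2,P1} are more precise than ours.

The proofs are organized around the ramification of a correspondence per sheet. For non-special $T$, only finitely many correspondences preserving $T$ have ramification below a given bound. Ramification is subadditive under composition, and it is contracted when a correspondence is pushed forward by $F$. Consequently, finitely many correspondences preserving $T$ generate a graph of polynomial growth, and the Gromov--Trofimov theorem implies that they generate a finite equivalence relation. The map $\pi$ is the quotient by such a relation.

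Several ingredients are borrowed. The extension of branches along lines follows Briend and Duval \cite{BD}, Dinh and Sibony \cite{DS2}, and Dinh \cite{D2}. The idea that symmetries close to the identity can be excluded by rescaling at a repelling point is due to Levin \cite{L}; see also \cite{LP,DFG}. The graph of a generic point of a correspondence is used by Krishnamoorthy \cite{Kr}.

Section 2 collects known results. Section 3 contains the algebraic part of the argument, and Section 4 the estimates for branches. Theorem \ref{corr} is proved in Section 5, and the other three theorems in Section 6.

\section{Overview of known results}

Write $\P=\P^k$. Let $H$ be the hyperplane class and $\omega=dd^c\log\|z\|$ the Fubini--Study form in this class. The mass of a positive closed $(1,1)$-current is $\|S\|=\int S\wedge\omega^{k-1}$. A point is {\it general} if it avoids a suitable countable union of proper algebraic subsets. If $T$ is a bounded current, then neither $T$ nor $T^k$ charges pluripolar sets. Hence $T^k$-almost every point is general.

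A unitary transformation gives an affine chart centered at any $x\in\P$. We denote by $D(x,r)$ the Euclidean ball of radius $r$ about $x$ in this chart. Put
$$m(S,x,r)=c_k\,r^{2-2k}\int_{D(x,r)}S\wedge(dd^c\|z\|^2)^{k-1},$$
with $c_k$ chosen so that $m(S,x,r)$ tends to the Lelong number of $S$ at $x$ as $r\to0$. If the potential of $S$ is finite at $x$, then by Crofton's formula $m(S,x,r)$ is the average, over lines $\ell$ through $x$, of the mass of $S|_\ell$ in $D(x,r)$. By Siu's theorem \cite{S}, the points where the Lelong number is at least a given $c>0$ form a proper algebraic subset.

Let $\mathcal L$ be the class of plurisubharmonic functions $u\not\equiv-\infty$ on $\C^k$ with $u\leq\log^+\|z\|+O(1)$. For compact $K$, put $V_K=\sup\{u\in\mathcal L:u|_K\leq0\}$, and let $V_K^*$ be its upper semicontinuous regularization.

\begin{theorem}[{\cite[Chapter 5]{Kl}}]\label{green}
The zero set of $V_K$ is the polynomial hull of $K$. If $K$ is pluripolar, some $u\in\mathcal L$ equals $-\infty$ on $K$. Otherwise $V_K$ and $V_K^*$ differ from $\log^+\|z\|$ by bounded functions. For every regular polynomial map $f$,
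$$V_K\circ f=\deg f\cdot V_{f^{-1}(K)},$$
and the same formula holds for the regularized functions.
\end{theorem}

\begin{theorem}[\cite{SW}]\label{sw}
There is $c=c(k)>0$ with the following property. Suppose that a holomorphic germ at $0\in\C^k$ continues along the disks of radius $\rho$ in a family of lines through $0$ of measure at least $1/2$. Then it extends to the ball of radius $c\rho$, and its supremum there does not exceed its supremum on these disks.
\end{theorem}

\begin{lemma}[\cite{BD}]\label{area}
There is $\epsilon_0=\epsilon_0(k)>0$ such that, for $0<t\leq1$, a holomorphic map $\gamma$ from the unit disk to $\P$ with $\int\gamma^*\omega\leq\epsilon_0t^2$ sends the disk of radius $1/2$ into $D(\gamma(0),t/2k)$.
\end{lemma}

The last result is Trofimov's consequence of Gromov's theorem \cite{G}. For this formulation see \cite[Theorem 2.1]{TT}.

\begin{theorem}[\cite{T}]\label{trof}
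Let $G$ be a vertex-transitive group of automorphisms of a connected, locally finite graph of polynomial growth. Then there is a $G$-invariant partition of the vertices into finite blocks such that the permutation group induced by $G$ on the blocks has finite stabilizers.
\end{theorem}

\section{Ramification and growth of correspondences}

\subsection{Ramification per sheet}

For a correspondence $\Gamma$, denote by $p,q:\widetilde\Gamma\to\P$ the two projections of its normalization. Put $\deg\Gamma=\deg p$, and let $\Gamma^{-1}$ be the transpose of $\Gamma$. All correspondences below have a {\it multiplier}, that is, a number $\lambda>0$ such that $q^*H$ is numerically equivalent to $\lambda p^*H$. Then $\deg q=\lambda^k\deg p$.

If $\Gamma$ multiplies a bounded current $T$ by $\lambda$, then $\lambda$ is its multiplier. Indeed, on a resolution of $\Gamma$ the currents $q^*T$ and $\lambda p^*T$ have bounded potentials and agree off a proper algebraic subset, so they are equal. For the same reason it suffices to check $\gamma^*T=\lambda T$ for branches near the points of a Zariski open subset of $\Gamma$.

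Write $R(\alpha)$ for the ramification divisor of a finite surjective morphism $\alpha$ of normal varieties. If $p:Z\to\P$ is such a morphism and $E$ is a Weil divisor on $Z$, put
$$|E|_p=\frac{E\cdot(p^*H)^{k-1}}{\deg p}.$$
This number does not change when $E$ and $p$ are pulled back to a finite cover of $Z$. If $q^*H\equiv\lambda p^*H$, then $|E|_p=\lambda|E|_q$. We define
$$b(\Gamma)=|R(p)+R(q)|_p.$$
Thus $b(\Gamma^{-1})=b(\Gamma)/\lambda$.

Let $\Gamma_1,\dots,\Gamma_n$ have multipliers $\lambda_i$ and projections $p_i,q_i$. A {\it chain} is a sequence $(x_0,\dots,x_n)$ with $(x_{i-1},x_i)\in\Gamma_i$. The variety of chains is finite over each factor $\P$, and it is locally cut out in $\prod\Gamma_i$ by $k(n-1)$ equations. Hence all its components have dimension $k$. Their images under $(x_0,x_n)$ are correspondences with multiplier $\lambda_1\cdots\lambda_n$, which we call the {\it components of the composition}. If each $\Gamma_i$ multiplies $T$ by $\lambda_i$, these components multiply $T$ by $\lambda_1\cdots\lambda_n$.

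Let $Z$ be the normalization of a component of the variety of chains. It has finite morphisms $x_i:Z\to\P$ and $\rho_i:Z\to\widetilde\Gamma_i$. Put
$$E_Z=\sum_{i=1}^n\rho_i^*\big(R(p_i)+R(q_i)\big).$$

\begin{lemma}\label{chain}
We have $R(x_j)\leq E_Z$ for all $j$. The image $\Gamma$ of $Z$ under $(x_0,x_n)$ satisfies
$$b(\Gamma)\leq|E_Z|_{x_0}=\sum_{i=1}^n\lambda_1\cdots\lambda_{i-1}\,b(\Gamma_i).$$
\end{lemma}

\begin{proof}
Let $Z'$ be the normalization of the image of $Z$ when $x_n$ is forgotten. The field $\C(Z)$ is a compositum of $\C(Z')$ and $\C(\Gamma_n)$. Take a prime divisor of $Z$, and let $a$ and $c$ be the ramification indices of $x_{n-1}:Z'\to\P$ and of $p_n$ along its images. By Abhyankar's lemma, the index of $x_{n-1}:Z\to\P$ is $ac/s$, where $s=\gcd(a,c)$. So the divisor has multiplicity $c/s-1$ in $R(Z\to Z')$, and multiplicity $(a/s)(c-1)$ in $\rho_n^*R(p_n)$. Therefore $R(Z\to Z')\leq\rho_n^*R(p_n)$. In the same way, forgetting $x_0$ gives ramification at most $\rho_1^*R(q_1)$.

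Forget coordinates one at a time until only $x_j$ remains. Since $R(\alpha\circ\beta)=R(\beta)+\beta^*R(\alpha)$, we obtain
$$R(x_j)\leq\sum_{i\leq j}\rho_i^*R(q_i)+\sum_{i>j}\rho_i^*R(p_i).$$
This proves the first assertion and shows that $R(x_0)+R(x_n)\leq E_Z$. The left side of the last inequality dominates the pull-back of $R(p)+R(q)$ from $\widetilde\Gamma$, so $b(\Gamma)\leq|E_Z|_{x_0}$. The value of $|E_Z|_{x_0}$ follows from $x_{i-1}^*H\equiv\lambda_1\cdots\lambda_{i-1}x_0^*H$.
\end{proof}

\begin{lemma}\label{genus}
If $\Gamma$ has multiplier one, then $b(\Gamma)\leq4\deg\Gamma$.
\end{lemma}

\begin{proof}
Put $N=\deg\Gamma$. For a general line $\ell$, the curve $p^{-1}(\ell)$ is smooth and irreducible by Bertini's theorem. The map $p$, together with $q$ followed by a general linear projection to $\P^1$, sends it birationally onto a curve of bidegree $(N,N)$ in $\ell\times\P^1$. Its genus is therefore at most $(N-1)^2$. By the Riemann--Hurwitz formula, $R(p)\cdot(p^*H)^{k-1}\leq2N(N-1)$. The same holds for $q$.
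\end{proof}

\subsection{Polynomial growth and finite quotients}

The {\it total degree} of a set of correspondences is the sum of their degrees. Let $\mathcal G$ be a finite set of correspondences with multiplier one which contains the diagonal and is closed under transposition. Denote by $\mathcal G_n$ the set of components of compositions of $n$ members of $\mathcal G$, and put $\mathcal G_\infty=\bigcup_n\mathcal G_n$.

\begin{proposition}\label{growth}
If the total degree of $\mathcal G_n$ is bounded by a polynomial in $n$, then $b$ is bounded on $\mathcal G_\infty$.
\end{proposition}

\begin{proof}
Choose a countable algebraically closed field $\Bbbk\subset\C$ over which the members of $\mathcal G$, and hence of $\mathcal G_\infty$, are defined. Let $x\in\P$ be generic over $\Bbbk$. Join two distinct points of $\P$ if they are related by a member of $\mathcal G$, and let $O$ be the connected component of $x$ in this graph. It is locally finite. The number of points within distance $n$ of $x$ is at most the total degree of $\mathcal G_n$.

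All projections are finite, so every $y\in O$ is generic over $\Bbbk$. Some automorphism of $\C$ over $\Bbbk$ therefore takes $x$ to $y$, and it necessarily preserves $O$. Thus field automorphisms induce a transitive group $G$ of automorphisms of $O$. Apply Theorem \ref{trof}. Let $N_1$ be the common size of the blocks and $N_2$ the order of the stabilizer of a block in the induced group. Then every orbit in $O$ of the stabilizer $G_x$ has at most $N_1N_2$ points.

If $\Gamma\in\mathcal G_\infty$, then the $\deg\Gamma$ points $y$ with $(x,y)\in\Gamma$ are conjugate over $\Bbbk(x)$, because $\Gamma$ is irreducible. So they form one orbit of $G_x$. Hence $\deg\Gamma\leq N_1N_2$, and Lemma \ref{genus} applies.
\end{proof}

We will use the following consequence of Zariski's main theorem. If $Y,Y'$ are complex projective varieties and $Y$ is normal, then a subvariety of $Y\times Y'$ which projects bijectively onto $Y$ is the graph of a morphism. In particular, a morphism on $\P$ which is constant on the fibers of a finite endomorphism of $\P$ factors through that endomorphism. The next lemma is also standard; such quotients and the descent of correspondences to them appear in \cite[Section 2]{JSX}.

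\begin{lemma}\label{quot}
If $\mathcal G_\infty$ is finite, there is a finite morphism $\pi$ from $\P$ onto a normal projective variety whose fibers are the classes of the equivalence relation generated by $\mathcal G$.
\end{lemma}

\begin{proof}
The relation is the union of the members of $\mathcal G_\infty$. The cycle $c(x)=\sum_{\Gamma\in\mathcal G_\infty}q_*p^*[x]$ defines a morphism $c$ from $\P$ to a symmetric power of $\P$. The support of $c(x)$ is the class of $x$, and $c(x)$ is reduced for general $x$. Let $\pi$ be the lift of $c$ to the normalization of its image. On each $\widetilde\Gamma$, the equality $\pi\circ p=\pi\circ q$ holds generically, hence everywhere. Conversely, $\pi(x)=\pi(y)$ implies $c(x)=c(y)$, so $x$ and $y$ are equivalent.
\end{proof}

\section{Branches of correspondences}

\subsection{Extension of branches}

Below, $C$ denotes constants depending only on $k$ unless other data have been fixed, and all radii are assumed to be sufficiently small.

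Let $p,q_1,\dots,q_n:Z\to\P$ be finite surjective morphisms from a normal projective variety. Let $E$ be a divisor which dominates each of their ramification divisors, and let $t_1,\dots,t_n\in(0,1]$. Put
\begin{equation}\label{S}
S=\frac1{\deg p}\Big(p_*[E]+\sum_{j=1}^nt_j^{-2}\,p_*q_j^*\omega\Big).
\end{equation}
At a general point $x$ the map $p$ has $\deg p$ local sections. Call such a section $s$ {\it $r$-good} if every germ $q_j\circ s$ extends to a locally biholomorphic map
$$D(x,r)\to D\big(q_j(s(x)),t_j\big).$$

\begin{lemma}\label{good}
The proportion of sections at a general point $x$ which are not $r$-good is at most $C\,m(S,x,Cr)$.
\end{lemma}

\begin{proof}
Fix a small $\rho>0$. A general line $\ell$ through $x$ avoids the image of the singular locus of $Z$ and meets $p(E)$ transversally at general points. So $p^{-1}(\ell)$ is smooth, and the ramification divisor of $p$ on it is the restriction of $R(p)$. Put $\ell_\rho=\ell\cap D(x,\rho)$. Say that $s$ is good along $\ell$ if

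(i) $s$ continues to a section over $\ell_\rho$ which avoids $E$, and

(ii) $\int_{\ell_\rho}(q_j\circ s)^*\omega\leq\epsilon_0t_j^2$ for every $j$.

A connected component of $p^{-1}(\ell_\rho)$ of degree $a\geq2$ has total ramification at least $a-1\geq a/2$. A component of degree one violates (i) only if it meets $E$. So at most $2\int_{\ell_\rho}p_*[E]$ sections violate (i). Of the others, at most $\epsilon_0^{-1}\sum_jt_j^{-2}\int_{\ell_\rho}p_*q_j^*\omega$ violate (ii). Averaging over $\ell$, we see that all sections, apart from a proportion at most $C\,m(S,x,\rho)$, are good along at least half of the lines.

Let $s$ be such a section, and write $\gamma=q_j\circ s$ in the charts centered at $x$ and $\gamma(x)$. By Lemma \ref{area}, the coordinates of $\gamma$ are bounded by $t_j/2k$ on $\ell_{\rho/2}$ for each good line. By Theorem \ref{sw}, $\gamma$ extends to a map $D(x,c\rho/2)\to D(\gamma(x),t_j)$. Its Jacobian $J$ has no zeros on the good lines, by (i). Theorem \ref{sw} applied to $1/J$ shows that $J$ has no zeros in $D(x,c^2\rho/2)$. It remains to take $\rho=2r/c^2$.
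\end{proof}

The H\"older case of the next lemma uses an integration by parts as in \cite{DNS}.

\begin{lemma}\label{aver}
Let $T=\omega+dd^c\varphi$ be a bounded current and $\mu=T^k$. There is a function $\delta(r)$, tending to zero with $r$, such that
$$\int m(S,x,r)\,d\mu(x)\leq\delta(r)\|S\|$$
for all positive closed $(1,1)$-currents $S$. If $\varphi$ is H\"older continuous, one can take $\delta(r)=O(r^\alpha)$ for some $\alpha>0$.
\end{lemma}

\begin{proof}
Assume that $\|S\|=1$. Let $U$ be a plurisubharmonic potential of $S$ on $\C^{k+1}$, with $U(tz)=U(z)+\log|t|$. Let $M$ be a random square matrix with independent standard complex Gaussian entries, and put
$$U_r(z)=\mathbb E\,U(z+rMz).$$
This function is plurisubharmonic and has the same homogeneity as $U$. It is smooth for $z\neq0$, since $Mz$ is then a non-degenerate Gaussian vector. For $r<r'\leq1/2$, the function $w=U_{r'}-U_r$ is therefore smooth on $\P$, and $dd^cw$ is a difference of two positive closed forms of mass one.

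Let $z$ be a unit vector representing $x$, with $U(z)>-\infty$. The law of $M$ is invariant under multiplication by $e^{i\theta}$. By Jensen's formula, $w(x)$ is at least $\log(r'/r)$ times the expected mass of $dd^c_t\,U(z+tMz)$ in $|t|<r$. Write $Mz=az+v$ with $v\perp z$. The event $|a|\leq1$, $\|v\|\geq2$ has positive probability and is independent of the direction of $v$. On this event the disk $|t|<r$ covers the intersection of $D(x,r)$ with the line in direction $v$. Hence $w\geq0$ and
\begin{equation}\label{jensen} \log(r'/r)\,m(S,x,r)\leq Cw(x). \end{equation}

Put $I_j=\int w\,T^j\wedge\omega^{k-j}$. If $z$ is uniformly distributed on the sphere, then the class of $z+rMz$ is uniformly distributed in $\P$. Thus
$$I_0=\mathbb E\log\|z+r'Mz\|-\mathbb E\log\|z+rMz\|\leq Cr'.$$
Integration by parts gives $I_j\leq I_{j-1}+2\|\varphi\|_\infty$. Taking $r'=1/2$ in \eqref{jensen}, we obtain $\delta(r)=O(1/|\log r|)$.

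If $\varphi$ is $\eta$-H\"older, choose smooth $\varphi_\epsilon$ with $|\varphi-\varphi_\epsilon|=O(\epsilon^\eta)$ and $dd^c\varphi_\epsilon\leq O(\epsilon^{-2})\,\omega$. Integrating by parts only the term with $\varphi-\varphi_\epsilon$, we get $I_j=O(\epsilon^{-2}I_{j-1}+\epsilon^\eta)$. Take $r'=2r$, and at each step let $\epsilon$ be a small power of $r$. This gives $I_k=O(r^\alpha)$.
\end{proof}

\subsection{Branches close to each other}

\begin{lemma}\label{close}
For small $r$ and every $\epsilon>0$ there is a number $N(r,\epsilon)$ with the following property. Let $\mathcal A$ be a finite set of correspondences preserving a bounded current $T$. Suppose that its total degree is at least $N(r,\epsilon)$, and that $b\leq t$ on $\mathcal A$, where $t\geq1$. Then for every $x$ outside a set of $T^k$-measure at most $Ct\,\delta(Cr)$ there are branches $\gamma,\gamma'$ of members of $\mathcal A$ such that $\sigma=\gamma^{-1}\circ\gamma'$ is defined on $D(x,r^3)$ and
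$$\sigma(x)\neq x,\qquad \sup_{D(x,r^3)}\|\sigma-{\rm id}\|\leq\epsilon.$$
One can take $N(r,r^4)\leq r^{-\kappa}$, where $\kappa$ depends only on $k$.
\end{lemma}

\begin{proof}
Let $N$ be the total degree. At a general point $x$, the members of $\mathcal A$ have $N$ branches, with distinct values. Call a branch $\gamma$ admissible if the germs $\gamma$ and $\gamma^{-1}$ extend to locally biholomorphic maps
$$D(x,r)\to D(\gamma(x),1),\qquad D(\gamma(x),r)\to D(x,1).$$
For $\Gamma\in\mathcal A$, apply Lemmas \ref{good} and \ref{aver} with $Z=\widetilde\Gamma$, $E=R(p)+R(q)$, and $t_1=1$, so that $\|S\|\leq t+1$. Then apply them with $p$ and $q$ interchanged. The measures $p^*T^k$ and $q^*T^k$ coincide. Hence the mean proportion of inadmissible branches is at most $Ct\,\delta(Cr)$. Outside a set of the stated measure there are thus at least $N/2$ admissible branches.

Fix finitely many affine charts such that every ball $D(y,1)$ lies in a fixed bounded part of one of them. In these charts the maps $u\mapsto\gamma(ru)$, $\|u\|<1$, are uniformly bounded. By Montel's theorem, if $N$ is large in terms of $r$ and $\epsilon$, then two admissible branches $\gamma,\gamma'$ differ by at most $c\,r\min(\epsilon,r^4)$ on $D(x,r^3)$, where $c>0$ is a small constant. For $\epsilon=r^4$ it suffices that the Taylor coefficients of order at most two of the rescaled maps agree to within $r^6$, since the remainder on $\|u\|<r^2$ is $O(r^6)$. This gives the polynomial bound on $N(r,r^4)$.

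By the Schwarz lemma, $\gamma$ maps $D(x,r^3)$ into $D(\gamma(x),r^2)$. On $D(\gamma(x),r/2)$ the map $\gamma^{-1}$ has Lipschitz constant at most $C/r$. So $\sigma$ is defined and satisfies the required estimate. Finally, $\gamma\circ\gamma^{-1}$ is the identity on $D(\gamma(x),r^2)$, and $\gamma'(x)\neq\gamma(x)$ lies in this ball. Hence $\sigma(x)\neq x$.
\end{proof}

\subsection{Inverse branches}

Let $F$ be a correspondence with multiplier $\lambda>1$. A {\it backward chain} is a sequence $(x_0,x_1,\dots)$, finite or infinite, with $(x_j,x_{j-1})\in F$. For general $x_0$ it determines germs $\gamma_j$ taking $x_0$ to $x_j$. We call the chain {\it $r$-good} if every $\gamma_j$ extends to a locally biholomorphic map $D(x_0,r)\to D(x_j,\lambda^{-j/4})$.

\begin{lemma}\label{back}
There is a positive closed $(1,1)$-current $S_F$ such that, for every $n$ and general $x$, the proportion of backward chains of length $n$ starting at $x$ which are not $r$-good is at most $C\,m(S_F,x,Cr)$.
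\end{lemma}

\begin{proof}
For each normalized component $Z$ of the variety of backward chains of length $n$, apply Lemma \ref{good} with $p=x_0$, $q_j=x_j$, $t_j=\lambda^{-j/4}$, and $E=E_Z$. This is allowed by Lemma \ref{chain}. We get the required bound with $S_F$ replaced by the average $S_n$ of the currents \eqref{S}, weighted by the degrees of the maps $x_0:Z\to\P$.

The $j$th summand of $E_Z$ and the form $x_j^*\omega$ are pulled back from chains of length $j$. All general chains of length $j$ have the same number of continuations. So the contributions of these two terms to $S_n$ do not depend on $n\geq j$. Their masses are $\lambda^{-j}b(F)$ and $\lambda^{-j/2}$. Hence $S_n$ increases to a current $S_F$ of finite mass.
\end{proof}

\section{Correspondences multiplying a current}

In this section $T$ is a bounded current, $\mu=T^k$, and $F$ multiplies $T$ by $\lambda>1$.

\subsection{Discreteness of symmetries}

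\begin{lemma}\label{fix}
Every open set $W$ meeting ${\rm supp}\,\mu$ contains a point $a\in{\rm supp}\,\mu$ which is an attracting fixed point of a biholomorphic germ $\psi$ with $\psi^*T=\lambda^{-j}T$ for some $j$.
\end{lemma}

\begin{proof}
Choose $x_0$ with law $\mu$, and continue it to an infinite backward chain by uniform random choices. Since $p^*\mu/\deg p=q^*\mu/\deg q$ on $\widetilde F$, this process is stationary. By Lemmas \ref{back} and \ref{aver}, the probability that $(x_0,\dots,x_n)$ is not $r$-good is at most $C\delta(Cr)\|S_F\|$. These events increase with $n$. Therefore almost every infinite chain is $r$-good for some $r>0$. By Poincar\'e recurrence, almost every chain also has a subsequence tending to $x_0$.

Take a chain with both properties and with $x_0\in W\cap{\rm supp}\,\mu$. Decrease $r$ so that $D(x_0,r)\subset W$. For a suitable large $j$, the locally biholomorphic map $\psi=\gamma_j$ sends $D(x_0,r)$ into $D(x_0,r/2)$. So its iterates converge to an attracting fixed point $a$. The map $\psi$ is a branch of a component of the composition of $j$ copies of $F^{-1}$, whence $\psi^*T=\lambda^{-j}T$. It follows that the points $\psi^{\circ n}(x_0)$, and their limit $a$, lie in ${\rm supp}\,\mu$.
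\end{proof}

\begin{lemma}\label{discr}
Suppose that $T$ is non-special. Let $\sigma_j$ be holomorphic maps on a ball $W$ meeting ${\rm supp}\,\mu$, such that $\sigma_j^*T=T$ and $\sigma_j\to{\rm id}$ uniformly. Then $\sigma_j={\rm id}$ for large $j$.
\end{lemma}

\begin{proof}
Take $a\in W$ and $\psi$ from Lemma \ref{fix}. Choose affine coordinates centered at $a$, with balls $\Delta_s=\{\|z\|<s\}$, so that $\Delta_2\subset W$ and $\psi$ is injective and $\theta$-Lipschitz on $\Delta_2$, where $\theta<1$. Put $[\sigma]_s=\sup_{\Delta_s}\|\sigma-{\rm id}\|$. We claim that for holomorphic maps $\sigma$ on $\Delta_1$ preserving $T$,
\begin{equation}\label{little} [\sigma]_\theta=o([\sigma]_1)\qquad\text{as }[\sigma]_1\to0. \end{equation}
Otherwise there are such maps $\tau_j$ with $\epsilon_j=[\tau_j]_1\to0$ and $[\tau_j]_\theta\geq\eta\epsilon_j>0$ for a fixed $\eta$. A subsequence of $(\tau_j-{\rm id})/\epsilon_j$ converges on $\Delta_1$ to a non-zero holomorphic vector field. By the convergence of Euler's method, the iterates $\tau_j^{\circ\lfloor t/\epsilon_j\rfloor}$ converge locally, for small $t\geq0$, to its flow at time $t$. This flow preserves $T$, so $T$ is special, a contradiction.

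Now let $\sigma$ preserve $T$, with $[\sigma]_1$ small. Then $\sigma'=\psi^{-1}\circ\sigma\circ\psi$ is defined on $\Delta_1$, preserves $T$, and satisfies $[\sigma']_1\leq C[\sigma]_\theta$, with $C$ depending only on $\psi$. By \eqref{little} we may repeat this operation indefinitely. The resulting maps $\sigma^{(n)}$ satisfy $[\sigma^{(n)}]_1=O(\eta^n)$ for every $\eta>0$.

Since $\sigma\circ\psi^{\circ n}=\psi^{\circ n}\circ\sigma^{(n)}$, we have $\|\sigma-{\rm id}\|\leq[\sigma^{(n)}]_1$ on $\psi^{\circ n}(\Delta_1)$. This set contains $\Delta_{c^n}$ for a fixed $c>0$. So $\sigma-{\rm id}$ vanishes to infinite order at $a$, and $\sigma={\rm id}$.
\end{proof}

\begin{proposition}\label{finite}
If $T$ is non-special, then for every $t$ only finitely many correspondences $\Gamma$ preserving $T$ satisfy $b(\Gamma)\leq t$.
\end{proposition}

\begin{proof}
Suppose that there are infinitely many, with $t\geq1$. Fix $r$ so small that the exceptional set in Lemma \ref{close} has measure less than one. Applying that lemma with $\epsilon=1/j$, we find points $x_j\in{\rm supp}\,\mu$ and maps $\sigma_j\neq{\rm id}$ on $D(x_j,r^3)$ which preserve $T$ and lie within $1/j$ of the identity. We may assume that $x_j\to x$. This contradicts Lemma \ref{discr} on $D(x,r^3/2)$.
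\end{proof}

\subsection{Proof of Theorem \ref{corr}}

We prove a version which keeps track of invariant sets. A correspondence $\Gamma$ {\it preserves} a set $K$ if the conditions $x\in K$ and $y\in K$ are equivalent for all $(x,y)\in\Gamma$. Fix a collection $\mathcal K$, possibly empty, of sets preserved by $F$. By a {\it symmetry} we mean a correspondence preserving $T$ and every member of $\mathcal K$.

\begin{theorem}\label{rel}
If $T$ is non-special, there exist a finite morphism $\pi$ from $\P$ onto a normal projective variety $\overline Y$ and a finite endomorphism $h$ of $\overline Y$ such that $\pi(y)=h(\pi(x))$ on $F$. Each set
$$\Sigma_n=\{(x,x'):h^{\circ n}(\pi(x))=h^{\circ n}(\pi(x'))\},\qquad n\geq0,$$
is a finite union of symmetries, and every symmetry lies in some $\Sigma_n$.
\end{theorem}

\begin{proof}
Let $\mathcal S(t)$ be the set of symmetries with $b\leq t$. It is finite by Proposition \ref{finite}. Write $F^j(x)$ for the set of endpoints of $F$-chains of length $j$ starting at $x$.

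Let $\Gamma$ be a symmetry. If $(x,x')\in\Gamma$, $y\in F(x)$, and $y'\in F(x')$, then $(y,y')$ lies on a component $\Gamma'$ of the composition of $F^{-1},\Gamma,F$. This component is a symmetry, and Lemma \ref{chain} gives
$$b(\Gamma')\leq\frac{b(\Gamma)+2b(F)}\lambda.$$
Put $b_*=2b(F)/(\lambda-1)$, so that $b(\Gamma')-b_*\leq(b(\Gamma)-b_*)/\lambda$, and put $\mathcal G=\mathcal S(b_*+1)$. We obtain the following two facts.

(a) If $x,x'$ are related by a member of $\mathcal G$, then so are all $y\in F(x)$ and $y'\in F(x')$.

(b) If $x,x'$ are related by a member of $\mathcal S(t)$ and $\lambda^j\geq t$, then all $y\in F^j(x)$ and $y'\in F^j(x')$ are related by a member of $\mathcal G$.

Let $N_0$ be the total degree of $\mathcal G$. In (b), fix a general $x$ and one point $y\in F^j(x)$. There are at most $N_0$ possibilities for $y'$, and hence at most $N_0(\deg F^{-1})^j$ possibilities for $x'$. Taking $j=\lceil\log t/\log\lambda\rceil$, we see that the total degree of $\mathcal S(t)$ is bounded by a polynomial in $t\geq1$.

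The set $\mathcal G$ contains the diagonal and is closed under transposition. By Lemma \ref{chain}, $\mathcal G_n\subset\mathcal S(n(b_*+1))$. So Proposition \ref{growth} shows that $b$ is bounded on $\mathcal G_\infty$, and Proposition \ref{finite} shows that $\mathcal G_\infty$ is finite. Let $\pi:\P\to\overline Y$ be the quotient given by Lemma \ref{quot}.

Suppose that $\pi(x)=\pi(x')$, $y\in F(x)$, and $y'\in F(x')$. Join $x$ to $x'$ by a chain of members of $\mathcal G$ of length at least one, and choose an $F$-image of each intermediate point. By (a), we get $\pi(y)=\pi(y')$. Thus $(\pi\times\pi)(F)$ projects bijectively onto the first factor. It is therefore the graph of a morphism $h$, which is finite because both projections of $F$ are finite.

By (b), every symmetry lies in some $\Sigma_n$. Conversely, $\Sigma_n$ is the union of the compositions of $n$ copies of $F$, a member of $\mathcal G_\infty$, and $n$ copies of $F^{-1}$. All components of these compositions are symmetries.
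\end{proof}

\begin{proof}[Proof of Theorem \ref{corr}]
Apply Theorem \ref{rel} with $\mathcal K$ empty. Let $L$ be ample on $\overline Y$, and write $(h^{\circ n}\circ\pi)^*L=\mathcal O(m_n)$. Pulling back to $\widetilde F$ gives $m_{n+1}=\lambda m_n$. So $\lambda^nm_0$ is an integer for all $n$, and therefore $\lambda$ is an integer. The bundle $h^*L\otimes L^{-\lambda}$ has trivial pull-back to $\P$. Taking norms shows that it is torsion. After replacing $L$ by a power we have $h^*L\simeq L^\lambda$, so $h$ is polarized.

Let $T'$ be the pull-back of the Green current of $h$, normalized to have mass one. It is a bounded current, and $F$ multiplies it by $\lambda$. Write $T-T'=dd^cu$ with $u$ bounded. On a resolution of $F$, the function $u\circ q-\lambda\,u\circ p$ is annihilated by $dd^c$, so it is constant almost everywhere. The essential oscillation of $u$ thus equals $\lambda$ times itself. Hence it is zero, and $T=T'$. The remaining assertions are contained in Theorem \ref{rel}.
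\end{proof}

\section{Shared preimages and Julia sets}

\subsection{Shared sets are not pluripolar}

Let $f,g,K$ be as in Theorem \ref{main}. Let $F$ be the image of $(g,f):\P\to\P\times\P$. It is a correspondence with multiplier $\lambda=\deg f/\deg g>1$, and it preserves $K$ and the hyperplane at infinity $H_\infty$.

\begin{proposition}\label{polar}
The set $K$ is not pluripolar.
\end{proposition}

\begin{proof}
Suppose that $u\in\mathcal L$ equals $-\infty$ on $K$. Counting preimages with multiplicity, put
$$\Lambda u(x)=(\deg f)^{-k}\sum_{f(z)=x}u(g(z)),\qquad u_n=\Lambda^nu.$$
For general $x$, the value $u_n(x)$ is the average of $u(x_n)$ over backward chains of length $n$ starting at $x$. Since $f$ and $g$ are regular,
$$\|g(z)\|\leq C(1+\|f(z)\|)^{1/\lambda}.$$
It follows that $\lambda^nu_n\in\mathcal L$, and that there is an open ball $\Omega\supset K$ which backward chains starting in $\Omega$ never leave. Subtracting a constant, we assume that $u\leq0$ on $\Omega$.

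We first bound $u_n$ from below. Let $s_n$ be its supremum on the closed unit ball, and put $v_n=\lambda^n(u_n-s_n)$. Then $v_n\leq\log^+\|z\|$, and $v_n$ has supremum zero on the unit ball. By compactness of plurisubharmonic functions, both $v_n$ and $v_n\circ g$ are bounded in $L^1_{\rm loc}$. A change of variables shows that the mean of $\Lambda v_n$ on the unit ball is bounded. Since $u_{n+1}=s_n+\lambda^{-n}\Lambda v_n$, we get $s_{n+1}\geq s_n-C\lambda^{-n}$. So $s_n$ is bounded below, and hence so is $\int_Wu_n$ for every fixed ball $W$.

On the other hand, $K$ is Zariski dense. By Siu's theorem it contains points where the Lelong number of $S_F$ is as small as we like. For $y\in D(x,\rho)$ we have $m(S_F,y,\rho)\leq C\,m(S_F,x,3\rho)$. So Lemma \ref{back} gives $x\in K$ and $r>0$ with $D(x,r)\subset\Omega$ such that, for general $y\in D(x,r)$ and all $n$, at least half of the backward chains of length $n$ starting at $y$ are $r$-good.

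All backward chains starting at $x$ stay in $K$. Choose a general point $y_n\in W=D(x,r/4)$ so close to $x$ that all backward chains of length $n$ starting at $y_n$ end within $1/n$ of $K$. The good ones extend holomorphically over $D(y_n,r)\supset W$, and they remain distinct over almost every point of $W$. Their endpoints stay in a neighborhood $\Omega_n$ of $K$ of radius $O(1/n+\lambda^{-n/4})$. Therefore
$$u_n\leq\tfrac12\sup_{\Omega_n}u$$
almost everywhere on $W$. The right side tends to $-\infty$ by upper semicontinuity of $u$. This contradicts the lower bound.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Theorem \ref{julia}}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{polar} and Theorem \ref{green}, $T_K$ is a bounded current and
\begin{equation}\label{scale} V_K\circ f=\lambda\,V_K\circ g. \end{equation}
The same holds for $V_K^*$, so $F$ multiplies $T_K$ by $\lambda$. Suppose that $K$ is non-special. Then $\lambda$ is an integer by Theorem \ref{corr}.

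Apply Theorem \ref{rel} with $\mathcal K=\{K,H_\infty\}$. It gives $\pi\circ f=h\circ\pi\circ g$. Since $\Sigma_0$ is a union of symmetries, both $K$ and $\C^k$ are unions of fibers of $\pi$. Hence $Y=\pi(\C^k)$ is open in $\overline Y$, and $\pi:\C^k\to Y$ is finite. By Chevalley's theorem $Y$ is affine. As $F$ preserves $\C^k$ and $K$, we have $h^{-1}(Y)=Y$ and $h^{-1}(K')=K'$. This proves \eqref{sol}.

Let $x_0\in\C^k$, and choose $x_{n+1}\in F(x_n)$. Then $\pi(x_n)=h^{\circ n}(\pi(x_0))$, and $V_K(x_n)=\lambda^nV_K(x_0)$ by \eqref{scale}. The map $\pi$ is proper, and $V_K-\log^+\|z\|$ is bounded. So the orbit of $\pi(x_0)$ is bounded exactly when $V_K(x_0)=0$, that is, when $x_0$ lies in the polynomial hull of $K$.
\end{proof}

\begin{lemma}\label{fibers}
Let a non-pluripolar compact set $K$ be a union of fibers of a regular polynomial map $X$. Then the components of the set $X(x)=X(y)$ in $\P\times\P$ are correspondences preserving $T_K$, $K$, and $H_\infty$.
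\end{lemma}

\begin{proof}
They are the components of the composition of the graph of $X$ with its transpose, and they clearly preserve $K$ and $H_\infty$. They preserve $T_K$ because $V_K^*=V_{X(K)}^*\circ X/\deg X$ by Theorem \ref{green}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{julia}]
The set $K(B)$ is non-pluripolar, since it carries the equilibrium measure of $B$. Take $\pi$ and $h$ from the proof of Theorem \ref{main} with $f=B$, $g={\rm id}$, and $K=K(B)$. Then $h^{\circ n}\circ\pi=\pi\circ B^{\circ n}$.

Suppose that $K(B)$ is a union of fibers of $X$. By Lemma \ref{fibers}, the set $X(x)=X(y)$ is a finite union of symmetries. It therefore lies in one of the increasing sets $\Sigma_n$. So $\pi\circ B^{\circ n}$ is constant on the fibers of $X$, and $\pi\circ B^{\circ n}=U\circ X$. The converse holds because $K(B)$ is a union of fibers of $\pi\circ B^{\circ n}$.

Finally, \eqref{semi} implies $K(B)=X^{-1}(K(A))$, so $U$ exists. We have
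$$h\circ U\circ X=\pi\circ B^{\circ(n+1)}=U\circ X\circ B=U\circ A\circ X,$$
and $X$ is surjective.
\end{proof}

\subsection{Proof of Theorem \ref{equal}}

We first check, by a variant of an argument of B\l ocki, that $T_K$ has H\"older potentials also at infinity. Let $\eta$ be a H\"older exponent of $V_K^*$, and let $\widetilde V$ be the plurisubharmonic extension of $\log|t|+V_K^*(z/t)$ to $\C^{k+1}$. Let $M$ be a unitary matrix within $\epsilon$ of the identity. The function $z\mapsto\widetilde V(M(1,z))$ belongs to $\mathcal L$, and it is at most $C\epsilon^\eta$ on $K\cap\{V_K^*=0\}$. This set differs from $K$ by a pluripolar set, so it has the same regularized Green function \cite[Chapter 5]{Kl}. Hence $\widetilde V\circ M\leq\widetilde V+C\epsilon^\eta$, which is the required continuity. So Lemma \ref{aver} holds with $\delta(r)=O(r^\alpha)$.

Let $\mathcal G$ consist of the components of the sets $f_i(x)=f_i(y)$. By Lemma \ref{fibers}, all members of $\mathcal G_\infty$ preserve $T_K$, $K$, and $H_\infty$. If $\mathcal G_\infty$ is finite, then the quotient $\pi$ from Lemma \ref{quot} factors through every $f_i$, and $\pi(\C^k)$ is affine as before. This is the first alternative.

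Suppose that $\mathcal G_\infty$ is infinite. We claim that there are numbers $t_j\to\infty$ and finite sets $\mathcal A_j\subset\mathcal G_\infty$, of total degree at least $t_j^{\,j}$, on which $b\leq t_j$. If $b$ is bounded on $\mathcal G_\infty$, this is clear. Otherwise the total degree of $\mathcal G_n$ has no polynomial bound, by Proposition \ref{growth}, while $b=O(n)$ on $\mathcal G_n$ by Lemma \ref{chain}. In that case we take suitable sets $\mathcal G_n$.

Apply Lemma \ref{close} to $\mathcal A_j$ with $r_j=t_j^{-2/\alpha}$ and $\epsilon=r_j^4$. This is possible for large $j$, and the exceptional sets have measure $O(1/t_j)$. Thus for $\mu_K$-almost every $x$ there are infinitely many $j$ and maps $\sigma_j$ on $D(x,r_j^3)$ which preserve $K$ and its complement, move $x$, and lie within $r_j^4$ of the identity.

In the coordinates of $\C^k$ write $\sigma_j={\rm id}+v_j$. By Cauchy's estimate, $\|Dv_j\|=O(r_j)$ on a ball about $x$ of radius comparable to $r_j^3$. Put
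$$s_j=\|v_j(x)\|\,r_j^{-1/2}=O(r_j^{7/2}).$$
In the coordinate $u=(z-x)/s_j$, the map $\sigma_j$ becomes
$$u\mapsto u+r_j^{1/2}\xi_j+O(r_j\|u\|),\qquad\|\xi_j\|=1,$$
on balls whose radii tend to infinity. Pass to a subsequence along which $\xi_j\to\xi$ and $(K-x)/s_j$ converges to a tangent set $K_x$. For every real $t$, the iterates of order $\lfloor t\,r_j^{-1/2}\rfloor$ of these maps converge locally uniformly to the translation by $t\xi$. Hence $K_x+\mathbb R\xi=K_x$, which is the second alternative. \qed

\end{document}
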